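\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\N}{{\rm N}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\dz}{\,d^*\!z}

\title{Sums of squares in totally real fields and products of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a totally real field of degree $n$. We prove that the Hilbert modular forms of a given level, in all integral and half-integral parallel weights $k>8$, are linear combinations of products of at most $n+1$ Eisenstein series of one fixed level, and that $n+1$ cannot be lowered. This gives formulas of Chan--Chua type for sums of squares in every totally real field. The proof combines the Rankin--Selberg method with a maximum principle, which takes the place of Hecke theory and of the Eichler--Shimura isomorphism.
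\end{abstract}

\section{Introduction}

Let $F$ be a totally real field of degree $n\geq1$ with ring of integers $\Oo$, and let $r_m(\nu)$ be the number of ways to write $\nu\in\Oo$ as a sum of $m$ squares in $\Oo$. For $F=\Q$, Chan and Chua \cite{cc} conjectured that $r_m$, for all large even $m$, is a combination of convolutions of two divisor sums, with congruence conditions to a modulus independent of $m$. Tasaka \cite{t} proved their formula for $8\mid m$; see \cite{ik,fy} for related results. For $F\neq\Q$, exact formulas have been found for particular fields and small $m$ (see \cite{th} and its references). The purpose of this paper is to find the form that the Chan--Chua phenomenon takes over an arbitrary $F$.

We embed $F$ in $\R^n$. For $z\in\C^n$ we write $\N(z)$ and $\Tr(z)$ for the product and the sum of the coordinates, and $e(z)=\exp(2\pi i\Tr(z))$. Given an integer $L\geq3$, let $U_L$ be the group of units congruent to $1$ modulo $L$. For an integer $a\geq3$, a class $\chi\in(\Oo/L\Oo)^2$ and a totally positive $\nu\in\Oo$, put
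\[ \sigma^\chi_{a-1}(\nu)=\sum_{\substack{\alpha\beta=\nu\\ (\alpha,\beta)\in\chi}}\sgn(\N(\beta))\,\N(\beta)^{a-1}, \]
where $(\alpha,\beta)$ is identified with $(\varepsilon\alpha,\varepsilon^{-1}\beta)$ for $\varepsilon\in U_L$. There is a unique constant $\sigma^\chi_{a-1}(0)$ for which
\[ G_a^\chi(z)=\sigma^\chi_{a-1}(0)+\sum_{\nu\gg0}\sigma^\chi_{a-1}(\nu)e(\nu z/L) \]
is a modular form of weight $a$. This constant is rational by the theorem of Klingen and Siegel (see \cite{sh1}). For $\ba=(a_1,\ldots,a_r)$ and $\bchi=(\chi_1,\ldots,\chi_r)$ we form the convolution
\[ \rho_\ba^\bchi(\nu)=\sum_{\nu_1+\cdots+\nu_r=\nu}\sigma^{\chi_1}_{a_1-1}(\nu_1)\cdots\sigma^{\chi_r}_{a_r-1}(\nu_r), \]
in which each $\nu_p\in\Oo$ is zero or totally positive.

\begin{theorem}\label{A}
There is a modulus $L$, depending only on $F$, with the following property. For every integer $k\geq9$ there are rational numbers $\mu_k(\ba,\bchi)$ such that
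\[ r_{2k}(\nu)=\sum_{r=1}^{n+1}\ \sum_{\substack{a_1+\cdots+a_r=k\\ a_p\geq3}}\ \sum_{\bchi}\mu_k(\ba,\bchi)\,\rho_\ba^\bchi(L\nu) \]
for all totally positive $\nu\in\Oo$.
\end{theorem}

Behind Theorem \ref{A} is a statement about all Hilbert modular forms of parallel weight. Let $X$ be the product of $n$ upper half-planes, with variable $z$ and $y={\rm Im}\,z$. Let $\Gamma(L)\subset\SL(\Oo)$ be the principal congruence subgroup, and let $\theta(z)=\sum_{x\in\Oo}e(x^2z)$. Fix $M_0\geq3$ such that $J(\gamma,z)=\theta(\gamma z)/\theta(z)$ satisfies $J(\gamma,z)^2=\N(cz+d)$ for every $\gamma\in\Gamma(M_0)$ with bottom row $(c,d)$. By a \emph{level} we mean a positive multiple of $M_0$.

For $k\in\frac12\Z$, let $M_k(L)\supset S_k(L)$ be the spaces of modular forms and cusp forms on $\Gamma(L)$ for the factor $J^{2k}$. For $k\geq3$, the space $\E_k(L)$ of Eisenstein series is the orthogonal complement of $S_k(L)$. We denote by $\Pp_k^r(L)\subset M_k(L)$ the span of the products of at most $r$ Eisenstein series of level $L$ with total weight $k$. Here every factor has weight at least $3$, and at most one factor has non-integral weight.

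\begin{theorem}\label{B}
{\rm (i)} For every level $M$ there is a level $L$ such that
\[ M_k(M)\subset\Pp_k^{n+1}(L)\qquad\mbox{for all }k\in\tfrac12\Z,\ k>8. \]
{\rm (ii)} The number $n+1$ is best possible, even for theta series. There are totally positive $\alpha_0,\ldots,\alpha_n\in\Oo$ such that, for any fixed $L$, only $O(m^{n-1})$ of the $\binom{m+n}{n}$ series
\[ \theta(\alpha_0z)^{m_0}\cdots\theta(\alpha_nz)^{m_n}\qquad(m_0+\cdots+m_n=m) \]
lie in $\Pp^n_{m/2}(L)$.
\end{theorem}

Part (i) applies to the theta series of all totally positive quadratic forms of a given level in at least $17$ variables, whatever the parity of the rank. We do not compute $L$, and the coefficients in Theorem \ref{A} are not unique. Part (ii) concerns almost all diagonal forms with coefficients among the $\alpha_p$; it does not decide the least number of factors for $\theta^m$ itself.

For $F=\Q$ and integral $k$, part (i) is known in sharper forms. These are due to Kohnen and Zagier \cite{kz} in level one, to Imamo\={g}lu and Kohnen \cite{ik} and Tasaka \cite{t} in level two, and to Borisov and Gunnells \cite{bg} and Dickson and Neururer \cite{dn} in higher level. Their arguments rest on Hecke operators and on the description of cusp forms by periods or modular symbols. Raum and Xia \cite{rx} fix the weights of the two factors and let the level depend on them. For $n\geq2$, products of two Eisenstein series have been studied in connection with eigenform identities \cite{jz} and with kernels of $L$-functions \cite{zz}. At a fixed level, however, there are only $O(k)$ such products, while the dimension of $M_k(M)$ grows like $k^n$. To our knowledge, no spanning theorem with fixed level and a bounded number of factors was known for arbitrary $F$. The main step towards Theorem \ref{B} is the following.

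\begin{theorem}\label{C}
For every level $M$ there are a level $L$ and a number $k_0$ such that, for $k\geq k_0$, no non-zero $g\in S_k(M)$ is orthogonal to $\Pp_k^{n+1}(L)$.
\end{theorem}

Section 2 deduces Theorems \ref{A} and \ref{B} from Theorem \ref{C}. In section 3 we attach to $g$ a family of functions $g_s$ and show that one of them is nearly extremal at a point of a fixed compact set. This proves Theorem \ref{C} for $n=1$. For $n\geq2$ it reduces the theorem to two propositions on integrals attached to $n+1$ cusps, which are established in section 4.

\section{Proofs of Theorems 1 and 2}

Let $d^*\!z$ be the invariant measure on $X$, equal to $\N(y)^{-2}$ times Lebesgue measure. Let $B_L$ be the group of upper triangular matrices in $\Gamma(L)$. It acts faithfully on $X$, by the maps $z\mapsto\varepsilon^2z+t$ with $\varepsilon\in U_L$ and $t\in L\Oo$. The elements of $U_L$ have norm $1$, and $J=1$ on $B_L$. We use the following standard facts (see \cite{f,sh1,sh2}).
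\begin{enumerate}
\item[(a)] Given $\gamma\in\SL(F)$ and $L$, there is a level $L'$, independent of $k$, such that $f\mapsto f|\gamma=\N(cz+d)^{-k}f(\gamma z)$ maps $M_k(L)$ into $M_k(L')$. This map preserves cusp forms, Eisenstein series and the normalized Petersson product.
\item[(b)] The Fourier coefficient at $\nu\gg0$ of a form of weight $k$ is $O(\N(\nu)^k)$, and it is $O(\N(\nu)^{k/2})$ for a cusp form.
\item[(c)] There are a finite set $\Sigma\subset\SL(F)$ and $c_0>0$ such that $X=\Gamma(M)\Sigma\{z\mid\N(y)\geq c_0\}$.
\end{enumerate}
For $g=\sum c(\nu)e(\nu z)\in S_k(M)$ and $s>1$ we put
\[ b(\nu)=c(\nu)\N(\nu)^{1-k},\qquad g_s(z)=\sum_{\nu\gg0}b(\nu)\N(\nu)^{s-1}e(\nu z). \]
Thus $g_k=g$, every $g_s$ is invariant under $B_M$, and $b(\nu)=O(\N(\nu)^{1-k/2})$. The Rankin--Selberg method enters through the next lemma.

\begin{lemma}\label{unfold}
Let $M\mid L$, and let $H=\sum d(\nu)e(\nu z)\in M_h(L)$ have integral weight $h\leq k-3$. Suppose that
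\[ D(g,H)=\sum_{\nu\gg0\bmod U_L^2}b(\nu)\overline{d(\nu)} \]
converges absolutely; by {\rm (b)} this holds if $k>8$ and $h\leq k/4$. If $g$ is orthogonal to $\E_{k-h}(L)H$, then $D(g,H)=0$, and
\begin{equation}\label{RS}
\int_{B_L\backslash X}g_s\overline H\,\N(y)^s\dz=0
\end{equation}
for every $s>1$ for which the integral converges absolutely.
\end{lemma}
\begin{proof}
Integrating first over ${\rm Re}\,z$ and then over $y$ shows that the integral in \eqref{RS} is a positive multiple of $D(g,H)$. For $s=k$ it is the unfolding of the Petersson product of $g$ with $H\sum_{\gamma\in B_L\backslash\Gamma(L)}J(\gamma,z)^{-2(k-h)}$.
\end{proof}

We now prove Theorem \ref{B} (i), taking Theorem \ref{C} for granted. Let $M\mid L$. The space $\Pp=\Pp_k^{n+1}(L)$ is stable under $\Gamma(M)$ and contains $\E_k(L)$. It is therefore stable under averaging over $\Gamma(M)/\Gamma(L)$ and under projection to the cusp forms. So $\Pp$ contains its own orthogonal projection to $S_k(M)$. Consequently $M_k(M)\subset\Pp$ as soon as no non-zero element of $S_k(M)$ is orthogonal to $\Pp$, and Theorem \ref{C} settles all $k\geq k_0$.

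Finitely many weights remain, and each space $S_k(M)$ is finite dimensional. It thus suffices to show that a non-zero $g\in S_k(M)$, $k>8$, cannot be orthogonal to $\Pp_k^2(L')$ for all levels $L'$. For this we vary the level, in the spirit of \cite{rx}. We need Chevalley's theorem \cite{ch}: \emph{every subgroup of finite index in $\Oo^\times$ contains some $U_L$.}

Suppose $b(\nu_0)\neq0$. Take a modulus $L$ with $U_L\subset U_M^2$, and let $H(z)=G_3^{(1,1)}(L\nu_0z)$, an Eisenstein series of some level. Up to a positive factor, $D(g,H)$ equals
\[ \sum_{\alpha,\beta}\sgn(\N(\beta))\N(\beta)^2\,b(\nu_0\alpha\beta), \]
where $\alpha$ and $\beta$ run over $(1+L\Oo)/U_L$ with $\alpha\beta\gg0$. Such a class is determined by the ideal it generates, and this ideal has norm at least $L-1$ unless the class is that of $1$. The sum therefore differs from $b(\nu_0)$ by
\[ O\Bigl(\sum_{\N(\mathfrak{ab})\geq L-1}\N(\mathfrak{ab})^{3-k/2}\Bigr), \]
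a tail of a convergent series. Hence $D(g,H)\neq0$ for large $L$, and Lemma \ref{unfold} completes the proof of (i).

For (ii), take an integral basis $\omega_1=1,\omega_2,\ldots,\omega_n$ and a large integer $A$. Put $\alpha_p=A+\omega_p$ for $p\geq1$ and $\alpha_0=2A$. If $x\in\Oo$ and $x\neq0,\pm1$, then $\Tr(x^2)\geq n+1$, so $\Tr(\alpha_px^2)>\Tr(\alpha_p)$. Also $\Tr(\alpha_0)>\Tr(\alpha_p)$ for $p\geq1$. Thus, along $z=(it,\ldots,it)$ with $t\to\infty$,
\[ \frac{\partial}{\partial z_j}\frac{\theta(\alpha_pz)}{\theta(\alpha_0z)}=4\pi i\,e(\alpha_pz)\bigl(\alpha_p^{(j)}+o(1)\bigr)\qquad(1\leq p,j\leq n). \]
Since $\det(\alpha_p^{(j)})\neq0$, these $n$ quotients are algebraically independent, and the $\binom{m+n}{n}$ series in (ii) are linearly independent. On the other hand, $\dim\E_a(L)$ is at most the number of cusps of $\Gamma(L)$, so $\dim\Pp_{m/2}^n(L)=O(m^{n-1})$. This proves Theorem \ref{B}.

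We turn to Theorem \ref{A}. By Theorem \ref{B} there is a level $L_1$ with $\theta^{2k}\in\Pp_k^{n+1}(L_1)$ for all integers $k\geq9$. For integral $a\geq3$, the space $\E_a(L_1)$ is spanned by Kloosterman's series \cite{kl}. These are the sums of $\N(cz+d)^{-a}$ over the non-zero $(c,d)$ in a class of $(\mathfrak b/L_1\mathfrak b)^2$, modulo $U_{L_1}$, where $\mathfrak b$ runs over fixed integral representatives of the ideal classes. So there is a multiple $L_2$ of $L_1$, independent of $a$, such that every element of $\E_a(L_1)$ has the form
\[ \sum_{(c,d)\in(\Oo^2\setminus\{0\})/U_{L_2}}\Psi(c,d)\N(cz+d)^{-a} \]
with a function $\Psi$ on $(\Oo/L_2\Oo)^2$. Poisson summation in $d$ turns this into a linear combination of the $G_a^\chi$ to the modulus $L=L_2d_F$, where $d_F$ is the discriminant. Hence $\theta^{2k}$ is a linear combination of the products $G_{a_1}^{\chi_1}\cdots G_{a_r}^{\chi_r}$ with $r\leq n+1$. All these series have rational Fourier coefficients, so the combination can be taken rational. The coefficient of $e(\nu z)$ gives Theorem \ref{A}. \qed

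\section{A maximum principle and the proof of Theorem 3}

For a function $f$ on $X$ we write $\|f\|_s=\sup|f(z)|\N(y)^{s/2}$. For $g\in S_k(M)$ the supremum $\|g\|_k$ is attained. By (a) and (c) we may replace $g$ by some $g|\gamma$ with $\gamma\in\Sigma$, and $M$ by a fixed multiple. So it is enough to prove Theorem \ref{C} under the assumption that
\begin{equation}\label{norm}
g\neq0,\quad\mbox{and $\|g\|_k$ is attained at a point with }\N(y)\geq c_0 .
\end{equation}
In this section, $C$ denotes positive constants that depend only on $F$, $M$ and $c_0$. We put $|\nu|=\N(\nu)^{1/n}$.

The point in \eqref{norm} may lie very high in the cusp. The next lemma trades its height for a lower weight. The choice made in the proof is modelled on the central index of Wiman--Valiron theory.

\begin{lemma}\label{max}
Let $\kappa_0\geq32$ be an integer, let $k\geq4(n+1)\kappa_0$, and let $g\in S_k(M)$ satisfy \eqref{norm}. There are an integer $\kappa\geq\kappa_0$ with $s:=(n+1)\kappa\leq k/4$ and an index $\nu$ such that
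\begin{enumerate}
\item[{\rm (i)}] $|b(\nu')|\N(\nu')^{s/2}\leq|b(\nu)|\N(\nu)^{s/2}$ for all $\nu'$;
\item[{\rm (ii)}] $\kappa/(C\kappa_0)\leq|\nu|\leq C\kappa$;
\item[{\rm (iii)}] at some point $z_0$ with imaginary part $y_0=s/(4\pi\nu)$ we have
\[ 0<\|g_s\|_s\leq C\kappa^n|g_s(z_0)|\N(y_0)^{s/2}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
The indices $\nu$ lie in a fractional ideal $\mathfrak m$ that depends only on $M$. A box with sides parallel to the axes and volume less than $\N(\mathfrak m)$ contains at most one point of $\mathfrak m$. Hence the number of totally positive $\nu\in\mathfrak m$ with $\Tr(\nu y)\leq t$ is at most $Ct^n/\N(y)$, and
\begin{equation}\label{count}
\sum_{\nu\in\mathfrak m,\ \nu\gg0}e^{-\Tr(\nu y)}\leq C/\N(y).
\end{equation}
Put $\Omega_s=(s/4\pi e)^{ns/2}$. A Fourier coefficient is bounded by the maximum of the function. So for every $s$ and $\nu$ there is a point $z$ with $y=s/(4\pi\nu)$ and
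\begin{equation}\label{lower}
|g_s(z)|\N(y)^{s/2}\geq\Omega_s|b(\nu)|\N(\nu)^{s/2-1}.
\end{equation}

Let $\kappa_1=[k/(4(n+1))]$. Choose a pair $(\kappa,\nu)$ with $\kappa_0\leq\kappa\leq\kappa_1$ that maximizes
\[ |b(\nu)|\left(\frac{|\nu|^\kappa}{\kappa!}\right)^{n(n+1)/2}. \]
The maximum exists, because this quantity tends to $0$ as $\N(\nu)\to\infty$ and there are finitely many $\nu$ of bounded norm modulo $U_M^2$. Clearly (i) holds. Comparison with $\kappa\pm1$ gives $|\nu|\geq\kappa$ if $\kappa>\kappa_0$, and $|\nu|\leq\kappa+1$ if $\kappa<\kappa_1$. Since also $\N(\nu)\geq\N(\mathfrak m)$, (ii) will follow once we know that $|\nu|\leq Ck$.

Evaluate the Fourier series of $g$ at the point in \eqref{norm}. There we have
\[ \N(\nu'y)^{k/2}e^{-\pi\Tr(\nu'y)}\leq2^{nk/2}\Omega_k,\qquad\Tr(\nu'y)\geq nc_0^{1/n}|\nu'|. \]
Together with \eqref{count}, this yields an index $\nu_1$ such that
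\[ \|g\|_k\leq C^k\,\Omega_k|b(\nu_1)|\N(\nu_1)^{k/2-1}e^{-|\nu_1|/C}. \]
Now apply \eqref{lower} in weight $k$. With the index $\nu_1$ it gives $|\nu_1|\leq Ck$. With the index $\nu$ it gives, in view of (i),
\[ \bigl(\N(\nu)/\N(\nu_1)\bigr)^{(k-s)/2-1}\leq C^k. \]
The exponent is at least $k/4$. Hence $|\nu|\leq C|\nu_1|\leq Ck$, and (ii) is proved.

Finally put $A=|b(\nu)|\N(\nu)^{s/2}>0$. For $t>0$ we have $t^{s/2-1}e^{-2\pi t(1-2/s)}\leq(s/4\pi e)^{s/2-1}$. By (i) and \eqref{count}, it follows that for all $z$
\[ |g_s(z)|\N(y)^{s/2}\leq A\Bigl(\frac{s}{4\pi e}\Bigr)^{n(s/2-1)}\N(y)\sum_{\nu'}e^{-4\pi\Tr(\nu'y)/s}\leq CA\,\Omega_s. \]
The right side of \eqref{lower} is $A\Omega_s/\N(\nu)$, so (iii) follows from (ii).
\end{proof}

Suppose first that $n=1$. Take $\kappa_0=32$, and let $\kappa$ and $\nu$ be as in Lemma \ref{max}. Put $\beta_0=M\nu\in\Z$ and $m=[\kappa/4]$, so that $\beta_0\leq Cm$. For a modulus $L$, the series $G_a^{(1,\beta_0)}(Lz/M)$ have a level $L'$ that depends only on $L$ and $M$. If $g$ is orthogonal to $\Pp_k^2(L')$, then Lemma \ref{unfold}, applied to these series for $3\leq a\leq2m+3$, gives
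\[ \sum_{\substack{\alpha\equiv1,\ \beta\equiv\beta_0\ (L)\\ \alpha\beta>0}}\sgn(\beta)\Bigl(\frac\beta{\beta_0}\Bigr)^2Q(\beta)\frac{b(\alpha\beta/M)}{b(\nu)}=0 \]
for every polynomial $Q$ of degree at most $2m$. Choose $Q$ with $Q(\beta_0+jL)=\prod_{l=1}^m(1-j^2/l^2)$. This vanishes for $0<|j|\leq m$, and is bounded by $(e|j|/m)^{2m}$ for $|j|>m$. In the latter range $|\beta/\beta_0|\geq|j|L/(2Cm)$ if $L\geq2C$. The term $(\alpha,\beta)=(1,\beta_0)$ equals $1$. By Lemma \ref{max} (i), each term is bounded by $|\alpha|^{-\kappa}|\beta/\beta_0|^{2-\kappa}|Q(\beta)|$. The other terms therefore contribute at most
\[ \Bigl(1+\sum_{|\alpha|\geq L-1}\alpha^{-2}\Bigr)\Bigl(1+2m\,(2Ce/L)^{\kappa-2}\Bigr)-1. \]
For large $L$ this is less than $1$, uniformly in $\kappa$. The contradiction proves Theorem \ref{C} for $n=1$.

From now on $n\geq2$. For an integer $\kappa\geq32$ we keep the notation $s=(n+1)\kappa$, and we call $\ba=(a_1,\ldots,a_n)\in\Z^n$ \emph{admissible} if
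\[ a_p\geq\kappa\quad(1\leq p\leq n),\qquad\sum_p(a_p-\kappa)\leq\kappa/4. \]
For $x=(x_1,\ldots,x_n)$ with $x_p\in\R^n$ we consider the integrals
\[ \Lambda_\ba(f;x)=\int_Xf(z)\prod_{p=1}^n\overline{\N(z+x_p)}^{\,-a_p}\,\N(y)^s\dz. \]
They are attached to the $n+1$ boundary points $\infty,-x_1,\ldots,-x_n$, and serve as a substitute for periods. The first proposition says that they almost determine the value of $f$ at $\bi=(i,\ldots,i)$.

\begin{proposition}\label{approx}
There are a non-empty open set $V\subset(\R^n)^n$, consisting of tuples of distinct points, and constants $c,C'>0$, all depending only on $n$, with the following property. If $x\in V$, $\kappa\geq32$, and $f$ is holomorphic on $X$ with $\|f\|_s<\infty$, then
\[ |f(\bi)|\leq C'\kappa^ne^{-c\kappa}\|f\|_s+C'^{\,\kappa}\max_{\ba\ {\rm admissible}}|\Lambda_\ba(f;x)|. \]
\end{proposition}

The second proposition says that products of Eisenstein series almost compute these integrals. For a non-zero row vector $v=(c,d)\in F^2$ let $\ell_v(z)=\N(cz+d)$, and let $\Ll(v,L)$ be the set of functions $\ell_{v\gamma}$ with $\gamma\in\Gamma(L)$. For an integer $a\geq3$,
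\[ E_a(v,L)=\sum_{\ell\in\Ll(v,L)}\ell^{-a}\in\E_a(L) \]
is the usual Eisenstein series of the cusp $-d/c$.

\begin{proposition}\label{level}
Let $x_1,\ldots,x_n\in F$ be distinct, let $M$ be a level, and let $\eta>0$. There is a multiple $L$ of $M$ with the following property. Let $\kappa\geq32$, let $\ba$ be admissible, and put $H=\prod_pE_{a_p}((1,x_p),L)$. If $f$ is continuous and $B_M$-invariant with $\|f\|_s<\infty$, then $\int_{B_L\backslash X}f\overline H\,\N(y)^s\dz$ converges absolutely. If this integral vanishes, then
\[ |\Lambda_\ba(f;x)|\leq\eta^\kappa\|f\|_s. \]
\end{proposition}

Both propositions are proved in section 4. We use them to finish the proof of Theorem \ref{C}. Fix $\kappa_0$, whose value will be specified at the end. By Lemma \ref{max} (ii), $\N(y_0)$ lies between $1/C$ and $C\kappa_0^n$. By Dirichlet's unit theorem we can move $z_0$ by an element of $B_M$ into a compact set $Z$, which depends on $\kappa_0$ but not on $k$ or $g$. Since $F$ is dense in $\R^n$, there is a finite set of tuples $x\in F^n$ such that for each $z_0=u+iy_0\in Z$ one of them satisfies
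\[ x':=\bigl((x_p+u)/y_0\bigr)_{1\leq p\leq n}\in V. \]
Apply Proposition \ref{approx} to $x'$ and $f(z)=\N(y_0)^{s/2}g_s(u+y_0z)$. We have $\|f\|_s=\|g_s\|_s$ and $\Lambda_\ba(f;x')=\N(y_0)^{a_1+\cdots+a_n-s/2}\Lambda_\ba(g_s;x)$. Hence
\begin{equation}\label{key}
|g_s(z_0)|\N(y_0)^{s/2}\leq C'\kappa^ne^{-c\kappa}\|g_s\|_s+C_Z^{\,\kappa}\max_\ba|\Lambda_\ba(g_s;x)|,
\end{equation}
where $C_Z$ depends only on $Z$.

Take $\eta=e^{-c}/C_Z$, and let $L$ be a common multiple of the levels that Proposition \ref{level} assigns to our finitely many tuples. Suppose that $k\geq k_0:=4(n+1)\kappa_0$ and that $g$ is orthogonal to $\Pp_k^{n+1}(L)$. The products $H$ in Proposition \ref{level} have weight at most $s\leq k/4$. So Lemma \ref{unfold} applies to them, and we obtain $|\Lambda_\ba(g_s;x)|\leq\eta^\kappa\|g_s\|_s$. Inserting this in \eqref{key} and using Lemma \ref{max} (iii), we get
\[ 1\leq C(C'+1)\kappa^{2n}e^{-c\kappa}. \]
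The constants in this inequality do not depend on $\kappa_0$. We may therefore choose $\kappa_0$ at the outset so that it fails for all $\kappa\geq\kappa_0$. This proves Theorem \ref{C}. \qed

\section{Integrals attached to $n+1$ cusps}

Throughout this section $n\geq2$. For Proposition \ref{approx} we place the $n+1$ points at the vertices of a regular ideal polygon in each factor of $X$. The corresponding product then agrees with the Bergman kernel to second order at $\bi$, and a polynomial of small degree corrects the difference. This is a variant of the peak-function method of complex analysis.

\begin{proof}[Proof of Proposition \ref{approx}]
In this proof $|\cdot|$ is the maximum norm on vectors, and $C$ depends only on $n$. Put
\[ \zeta_j=\frac{z_j-i}{z_j+i},\qquad K(z)=\prod_j\frac{2i}{z_j+i},\qquad R(z)=|K(z)|\N(y)^{1/2}=\prod_j(1-|\zeta_j|^2)^{1/2}. \]
The function $R^4$ is integrable on $X$, and the mean value property in the polydisc gives
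\[ f(\bi)=\Bigl(\frac{s-1}{4\pi}\Bigr)^n\int_Xf\,\overline{K^s}\,\N(y)^s\dz. \]
Let $w_p=1/\N(z+x_p)$, $w=(w_1,\ldots,w_n)$ and $P_x=\bigl((2i)^n/(n+1)\bigr)^nw_1\cdots w_n$. It suffices to find a polynomial $Q$ of degree at most $\kappa/4$, with coefficients bounded by $C^\kappa$, such that
\begin{equation}\label{L1}
\int_X|K^s-P_x^\kappa Q(w)|\,\N(y)^{s/2}\dz\leq Ce^{-c\kappa}.
\end{equation}

Let $t_p=\cot(\pi p/(n+1))$ for $1\leq p\leq n$. Let $\pi_j$ be the transposition $(1\,j)$, with $\pi_1$ the identity, and let $\xi_p\in\R^n$ have $j$-th coordinate $t_{\pi_j(p)}$. In one variable,
\[ \prod_p(z+t_p)=\frac{(z+i)^{n+1}-(z-i)^{n+1}}{2i(n+1)}. \]
Writing $\Phi_x=|P_x|\N(y)^{(n+1)/2}$, we deduce that
\begin{equation}\label{model}
P_\xi=K^{n+1}\prod_j(1-\zeta_j^{n+1})^{-1},\qquad\Phi_\xi\leq R^{n-1}\leq R.
\end{equation}

For $x$ near $\xi$ and all $z\in X$ we have
\begin{equation}\label{global}
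\Phi_x\leq C_0R,\qquad|w|\leq4^nR^{-2},
\end{equation}
with a constant $C_0\geq2$. The second bound follows from $y_j\geq(1-|\zeta_j|^2)/4$. For the first, work in the $j$-th factor. Each of the $n+1$ quantities $y_j^{1/2}$ and $y_j^{1/2}/|z_j+x_p^{(j)}|$ is at most $(1-|\zeta_j|^2)^{1/2}/|\zeta_j-\omega|$, where $\omega$ is the point of the unit circle that corresponds to $\infty$ or $-x_p^{(j)}$. These $n+1$ points are uniformly separated. So all but one of the distances $|\zeta_j-\omega|$ are bounded below, and the remaining one is at least $(1-|\zeta_j|^2)/2$. This gives $\Phi_x\leq C_0R^{n-1}\leq C_0R$. Note that \eqref{global} implies the absolute convergence of $\Lambda_\ba(f;x)$ for admissible $\ba$.

Next, $w$ is a system of local coordinates at $\bi$. Indeed, for $x=\xi$ we have $-\partial\log w_p/\partial z_j=\tau_{\pi_j(p)}$ at $\bi$, where
\[ \tau_p=\frac1{i+t_p}=\frac{1-e^{-2\pi ip/(n+1)}}{2i}. \]
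The $\tau_p$ are distinct, so the differences between the first column of this matrix and the other columns span the vectors with coordinate sum $0$. The first column has sum $(n+1)/2i\neq0$. Hence the matrix is invertible. Put $W=w-w(\bi)$. By the inverse function theorem there is a constant $A\geq1$ such that, for all $x$ near $\xi$, the map $W$ is injective on a fixed neighbourhood of $\bi$, satisfies $|\zeta|/A\leq|W|\leq A|\zeta|$ there, and covers a fixed polydisc.

Let $\delta>0$ be small, and let $V=\{x\mid|x_p-\xi_p|<\delta^3\mbox{ for all }p\}$. Until $\delta$ is fixed, the constants $C$ do not depend on it. On the compact set $R\geq C_0^{-2}$ we have $\log(P_x/P_\xi)=O(\delta^3)$. Since $n+1\geq3$, \eqref{model} shows that
\[ \psi=\log(K^{n+1}/P_x), \]
regarded as a holomorphic function of $W$, is $O(\delta^3)$ on $|W|\leq4A\delta$. Write $e^{\kappa\psi}=\sum_lQ_l(W)$ with $Q_l$ homogeneous of degree $l$. By Cauchy's inequality,
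\begin{equation}\label{cauchy}
|Q_l(W)|\leq e^{C\delta^3\kappa}\bigl(|W|/4A\delta\bigr)^l\qquad(W\in\C^n).
\end{equation}
We take $Q=\sum_{l\leq m}Q_l$ with $m=[\delta^{5/2}\kappa]$.

If $|\zeta|\leq\delta$, then $|W|\leq A\delta$ and $\Phi_x\leq e^{C\delta^3}$. There the integrand of \eqref{L1} is
\[ \Phi_x^\kappa\,|e^{\kappa\psi}-Q|\leq e^{C\delta^3\kappa}4^{-m}\leq4\exp\bigl((C\delta^3-\delta^{5/2})\kappa\bigr). \]
If $|\zeta|>\delta$, then $R\leq e^{-\delta^2/2}$. For small $\delta$ we then have $\Phi_x\leq R^{1/2}$: this follows from \eqref{global} where $R\leq C_0^{-2}$, and from $\Phi_x\leq e^{C\delta^3}R$ elsewhere. Moreover, by \eqref{global} and \eqref{cauchy},
\[ |Q|\leq e^{C\delta^3\kappa}\Bigl(\frac C{\delta R^2}\Bigr)^m\leq R^{-\kappa/4} \]
for small $\delta$, because $\delta^3+\delta^{5/2}\log(C/\delta)=o(\delta^2)$. So in this region the integrand is at most
\[ R^s+R^{\kappa/4}\leq2e^{-\delta^2\kappa/16}R^4, \]
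where we used $\kappa\geq32$.

Fixing a small $\delta$, we obtain \eqref{L1} and $m\leq\kappa/4$. Finally, by \eqref{cauchy} the polynomial $Q$ is bounded by $C^\kappa$ on the polydisc $|w|\leq1$, and hence so are its coefficients as a polynomial in $w$.
\end{proof}

For Proposition \ref{level} we need Chevalley's theorem again, and also Siegel's theorem on the unit equation (see \cite{l}): \emph{for $\alpha,\beta\in F^\times$, the equation $\alpha u+\beta u'=1$ has only finitely many solutions in units $u,u'$ of $\Oo$.}

\begin{proof}[Proof of Proposition \ref{level}]
Put $v_0=(0,1)$ and $v_p=(1,x_p)$. Choose a positive integer $D$ such that $Dx_p$ and $D/(x_p-x_q)$ lie in $\Oo$ for all $p\neq q$. For $\gamma,\gamma'\in\Gamma(L)$ we have
\[ \det(v_p\gamma,v_q\gamma')\equiv\det(v_p,v_q)\pmod{LD^{-2}\Oo}. \]
Hence there is a multiple $L_0$ of $M$ such that the cusps of $v_0,\ldots,v_n$ are pairwise inequivalent under $\Gamma(L_0)$. All levels $L$ below are multiples of $L_0$, and the constants $C$ depend only on $F$ and $x$.

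Let $T_L=\prod_{p=1}^n\Ll(v_p,L)$. It contains $\ell^0=(\ell_{v_1},\ldots,\ell_{v_n})$. For $\ell=(\ell_1,\ldots,\ell_n)\in T_L$ we choose $v_p'\in v_p\Gamma(L)$ with $\ell_p=\ell_{v_p'}$, and we set $v_0'=v_0$. Define
\[ h_p(z)=\frac{\N(y)^{1/2}}{|\ell_{v_p'}(z)|}\quad(0\leq p\leq n),\qquad\Pi_\ell=h_0h_1\cdots h_n, \]
\[ \Lambda(\ell)=\int_Xf\,\prod_{p=1}^n\overline{\ell_p}^{\,-a_p}\,\N(y)^s\dz. \]
Thus $\Lambda(\ell^0)=\Lambda_\ba(f;x)$. The proof has three steps.

\smallskip
\emph{Step 1: a majorant.} In each factor of $X$, the imaginary part of $(cz+d)\overline{(c'z+d')}$ is $(cd'-c'd)y$. Therefore
\begin{equation}\label{det}
h_ph_q\leq|\N(\det(v_p',v_q'))|^{-1}\leq D^{2n}\qquad(p\neq q).
\end{equation}
If $h_*$ is the largest of the $h_p$, then each of the other $n$ is at most $\min(D^n,D^{2n}/h_*)$. Since $n\geq2$, it follows that $\Pi_\ell\prod_p\max(1,h_p)\leq C$. Put $a_0=s-a_1-\cdots-a_n$. All of $a_0,\ldots,a_n$ lie in $[3\kappa/4,5\kappa/4]$, so
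\begin{equation}\label{major}
|f|\prod_{p=1}^n|\ell_p|^{-a_p}\N(y)^s\leq\|f\|_s\prod_{p=0}^nh_p^{a_p}\leq C^\kappa\|f\|_s\,\Pi_\ell^{\kappa/4}.
\end{equation}

The group $B_M$ acts on tuples by $\ell\mapsto\ell\circ\gamma$. The elements of $T_L$ have trivial stabilizers, because an affine map that fixes two finite cusps is the identity. Unfolding gives
\[ I_L:=\sum_{\ell\in T_L/B_L}\int_X\Pi_\ell^4\dz=\int_{\Gamma(L)\backslash X}\ \prod_{p=0}^n\Bigl(\sum_{\lambda\in\Ll(v_p,L)}\frac{\N(y)^2}{|\lambda(z)|^4}\Bigr)\dz. \]
The factors on the right are real-analytic Eisenstein series with parameter $2$. In the coordinate at a cusp, such a series is $O(\N(y)^2)$ if the cusp is its own, and $O(\N(y)^{-1})$ otherwise. Our $n+1\geq3$ cusps are inequivalent, so the product is bounded and $I_L<\infty$. Since $\Pi_\ell\leq C$, \eqref{major} now gives the absolute convergence asserted in the proposition.

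\smallskip
\emph{Step 2: separation.} Let $0<\delta<1$. We claim that there is a level $L$ such that every $\ell\in T_L$ with $\sup\Pi_\ell>\delta$ lies in the $B_M$-orbit of $\ell^0$.

By Chevalley's theorem, choose $L_1$ with $U_{L_1}\subset U_M^2$. Let $L=D^4L'$, where $L'$ is a large multiple of $L_0L_1$, and let $\ell\in T_L$ satisfy $\sup\Pi_\ell>\delta$. Since $\Pi_\ell^n=\prod_{p<q}h_ph_q$, \eqref{det} shows that the norms of all the determinants $\det(v_p',v_q')$ are bounded independently of $L'$. An element of $1+L'\Oo$ has norm congruent to $1$ modulo $L'$. So for large $L'$, such an element with bounded norm is a unit of norm $1$.

Write $v_p'=(c_p,d_p)$ for $p\geq1$, so that $v_p'-v_p\in D^3L'\Oo^2$. The last remark applies to $c_p=\det(v_p',v_0)$. Hence
\[ \ell_p=\N(z+x_p'),\qquad x_p'=d_p/c_p\in x_p+D^2L'\Oo. \]
It then applies to
\[ u_{pq}=\frac{x_p'-x_q'}{x_p-x_q}\in1+DL'\Oo, \]
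so these numbers are units too. Put $u=u_{12}$. For $q\geq3$ we have
\[ \frac{x_1-x_q}{x_1-x_2}\cdot\frac{u_{1q}}u+\frac{x_q-x_2}{x_1-x_2}\cdot\frac{u_{2q}}u=1. \]
By Siegel's theorem this equation has finitely many solutions in units. For large $L'$, the only one congruent to $(1,1)$ modulo $L'$ is $(1,1)$. Thus $x_p'=ux_p+t$ for all $p$, where $t=x_1'-ux_1\in L'\Oo$ and $u\in U_{L_1}\subset U_M^2$. The map $\gamma:z\mapsto(z+t)/u$ belongs to $B_M$, and $\ell=\ell^0\circ\gamma$. The claim follows.

\smallskip
\emph{Step 3: conclusion.} Take $L$ as in Step 2, and let $B_L'$ be the stabilizer of the set $T_L$ in $B_M$. It contains $B_L$ with finite index. Since $B_M$ normalizes $\Gamma(L)$, it permutes the sets $\Ll(v,L)$, and any two of these sets are equal or disjoint. Hence an element of $B_M$ that maps one tuple of $T_L$ into $T_L$ belongs to $B_L'$. This has two consequences. First, the tuples of $T_L$ in the $B_M$-orbit of $\ell^0$ form a single class in $T_L/B_L'$. Second, the map $T_L/B_L'\to T_{L_0}/B_{L_0}'$ is injective, so that
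\[ \sum_{\ell\in T_L/B_L'}\int_X\Pi_\ell^4\dz\leq I_{L_0}. \]
The right side does not depend on $L$ or $\delta$.

The function $f\overline H\,\N(y)^s$ is invariant under $B_L'$. If its integral over $B_L\backslash X$ vanishes, then unfolding gives $\sum_{\ell\in T_L/B_L'}\Lambda(\ell)=0$. For every class other than that of $\ell^0$, Step 2 and $\kappa\geq32$ give $\Pi_\ell^{\kappa/4}\leq\delta^{\kappa/8}\Pi_\ell^4$. By \eqref{major} we conclude that
\[ |\Lambda(\ell^0)|\leq C^\kappa\delta^{\kappa/8}I_{L_0}\|f\|_s. \]
It remains to choose $\delta$ so that $C\delta^{1/8}\max(1,I_{L_0})\leq\eta$.
\end{proof}

\end{document}
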